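\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{\LARGE\bf Forward Completeness Suffices for Predictor-Feedback\\ Stabilization of Multi-Input Nonlinear Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We design a globally stabilizing predictor feedback for multi-input nonlinear systems with arbitrary, distinct, positive input delays. We assume only that the plant is forward complete, which is necessary, and that a stabilizer of the delay-free plant is available. The existing design also requires forward completeness of the systems obtained by closing only the faster loops. We remove this requirement by saturating the inputs at a level computed from the predictor. The control law is Lipschitz on bounded sets, has no state of its own, agrees with the existing law near the origin, and admits a Lyapunov functional without any input-to-state stability assumption. The delays are compensated exactly after a time that exceeds the longest delay by an arbitrarily small margin, independent of the initial condition. We prove that in general no law with the cascade structure of predictor feedback can reduce this margin to zero. We apply the design to the unicycle, for the ordering of the delays under which the existing law leads to finite escape.
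\end{abstract}

\section{Introduction}

\paragraph{Background and Motivation}
Predictor feedback compensates input delays of any length in linear systems \cite{artstein}, \cite{manitius}, including systems with a different delay in each channel \cite{tsubakino}. For a nonlinear plant with a single delay, Krstic \cite{krstic} showed that it is enough for the plant to be forward complete and stabilizable in the absence of delay.

Bekiaris-Liberis and Krstic \cite{BK} extended the method to nonlinear plants $\dot X=f(X,\omega_1,\ldots,\omega_m)$ with distinct delays $0<D_1\le\cdots\le D_m$ and nominal feedback laws $\kappa_1,\ldots,\kappa_m$. Both of their nonlinear stability theorems need a hypothesis with no single-delay counterpart \cite[Assumption 3]{BK}, namely, strong forward completeness of the partially closed loops
\begin{equation}
\dot X=f\left(X,\kappa_1(X),\ldots,\kappa_j(X),\omega_{j+1},\ldots,\omega_m\right),\quad j=1,\ldots,m-1.\label{partial}
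\end{equation}
Their Lyapunov functional also needs input-to-state stability (ISS) of the nominal closed loop. The same hypotheses appear in the recent analysis of approximate predictors in \cite{bajraktari}. The alternative reduction in \cite{ponomarev} is for input-affine plants with linearly bounded drift, and assumes that a stabilizer of the reduced system is given.

The hypothesis on (\ref{partial}) is restrictive. Nominal laws often rely on cancellations between channels, and these do not take place until the slowest input has arrived. A footnote in \cite[Section V]{BK} shows that the state of the unicycle can escape in finite time when the speed has a shorter delay than the turning rate.

One can avoid the difficulty by adding an artificial delay $D_m-D_i$ to channel $i$, which reduces the problem to the single-delay case. The controller then carries up to $m-1$ extra delay lines, and every channel responds as slowly as the slowest one, at all times. We address the problem as it is posed in \cite{BK}, where the feedback is a function of the plant and actuator states alone.

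\paragraph{Contributions}
We obtain the stability estimate of \cite[Theorem 1]{BK}, together with a Lyapunov functional, without the hypothesis on (\ref{partial}) and without ISS (Theorem \ref{thm1}). Given a nominal stabilizer, the delayed plant is therefore globally stabilizable by such a feedback if and only if it is forward complete. The result extends to time-varying delays whose order may change (Corollary \ref{cor1}).

The recursive predictor, the transport PDE representation, and the backstepping variable that we use come from \cite{krstic}, \cite{BK}. The new element is a saturation whose level depends on a normalized moving average of the backstepping variable. It prevents finite escape, and it becomes permanently inactive within $D_m+3h$ time units, where $h>0$ is as small as desired. It leaves unchanged every solution under the law of \cite{BK} whose inputs stay below a bound chosen by the designer.

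When the design of \cite{BK} applies, it compensates all delays after exactly $D_m$ time units. We show that, without the hypothesis on (\ref{partial}), this may be impossible for every law with a cascade structure, continuous or not, even if the nominal closed loop is ISS (Theorem \ref{thm2}).

\paragraph{Organization}
Section \ref{sec2} presents the control law and Section \ref{sec3} the stability analysis. Section \ref{sec4} establishes the limitation on the compensation time. Section \ref{sec5} treats the unicycle. The lemmas are proved in Appendix A.

\paragraph*{Notation}
The classes $\mathcal K_\infty$ and $\mathcal{KL}$ have their usual meaning. We write $|\cdot|$ for the Euclidean norm, and $\|u_i(t)\|_\infty$ and $\|u_i(t)\|_1$ for the $L^\infty$ and $L^1$ norms of $u_i(\cdot,t)$ on $(0,D_i)$. For $a\in\mathbb R$ and $L\in(0,\infty]$, we set $\sat(a,L)=\max\{-L,\min\{a,L\}\}$. A solution consists of a locally absolutely continuous plant state and locally essentially bounded measurable inputs that satisfy the equations almost everywhere. Numbered statements of \cite{BK} refer to its arXiv version.

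\section{Multi-Input Nonlinear Systems with Distinct Delays\\ and Saturated Predictor-Feedback Design}
\label{sec2}

The plant is
\begin{equation}
\dot X(t)=f\left(X(t),U_1(t-D_1),\ldots,U_m(t-D_m)\right),\quad t\ge t_0,\label{plant}
\end{equation}
where $0<D_1\le\cdots\le D_m$ and $f:\mathbb R^n\times\mathbb R^m\to\mathbb R^n$ is locally Lipschitz with $f(0,0)=0$. The actuator states
\begin{equation}
u_i(x,t)=U_i(t+x-D_i),\quad x\in[0,D_i],
\end{equation}
solve $\partial_tu_i=\partial_xu_i$ with $u_i(D_i,t)=U_i(t)$. The full state $(X,u_1,\ldots,u_m)$ belongs to $\mathcal Z=\mathbb R^n\times\prod_{i=1}^mL^\infty(0,D_i)$, and its norm is
\begin{equation}
\Xi(t)=|X(t)|+\sum_{i=1}^m\|u_i(t)\|_\infty.
\end{equation}

To cover the unicycle, we allow the nominal law $\kappa:\mathbb R\times\mathbb R^n\to\mathbb R^m$ to depend on time. It is continuous, satisfies $\kappa(t,0)=0$, and is Lipschitz in $X$ on bounded sets, uniformly in $t$. We fix $\bar\kappa\in\mathcal K_\infty$ such that $|\kappa(t,X)|\le\bar\kappa(|X|)$.

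Choose $h\in(0,D_1]$. Given the state at time $t$, define the predicted plant state $p$ and the predicted input $v$, for $x\ge0$, by
\begin{align}
p(x,t)&=X(t)+\int_0^xf\left(p(y,t),v(y,t)\right)dy,\label{p}\\
v_i(x,t)&=\begin{cases}u_i(x,t),&x<D_i,\\ \sat\big(\kappa_i(t+x,p(x,t)),\,\ell(r(x,t))\big),&x\ge D_i,\end{cases}\label{v}
\end{align}
where
\begin{align}
w(x,t)&=v(x,t)-\kappa(t+x,p(x,t)),\label{w}\\
\eta(x,t)&=\frac{\min\{1,|w(x,t)|\}}{1+|p(x,t)|+|v(x,t)|},\label{eta}\\
r(x,t)&=\frac1{h^2}\int_0^x\max\{0,h-x+y\}\,\eta(y,t)\,dy.\label{r}
\end{align}
The saturation level $\ell$ is a nonincreasing function with $\ell(0)=\infty$, constructed in Section \ref{seclevel}. Note that $0\le r\le\frac12$. The control laws are
\begin{equation}
U_i(t)=v_i(D_i,t)=\sat\big(\kappa_i(t+D_i,p(D_i,t)),\,\ell(r(D_i,t))\big),\quad i=1,\ldots,m.\label{law}
\end{equation}
They are computed by integrating (\ref{p})--(\ref{r}) forward over $x\in[0,D_m]$, and they are time-invariant if $\kappa$ is. The choice $\ell\equiv\infty$ gives the design of \cite{BK}.

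The reason for the saturation is as follows. While $w$ is small on average, $p$ stays close to a nominal solution and cannot escape. Otherwise $r$ is bounded away from zero for some time, so the inputs are bounded and again $p$ cannot escape.

The difficulty is that saturation itself makes $w$ nonzero, and so might sustain itself forever. Three features of the design prevent this. The term $|v|$ in (\ref{eta}) forces $r$ to decay once all inputs have arrived. The term $|p|$ ties the saturation level to the size of the state. Finally, $\ell$ is a staircase whose steps are climbed so quickly that the state has no time to follow.

\section{Lyapunov-Based Stability Analysis Under Saturated Predictor Feedback}
\label{sec3}

\begin{assumption}\label{a1}
For every initial state and every locally essentially bounded measurable input $\omega$, the solution of $\dot X=f(X,\omega)$ exists for all positive times (forward completeness).
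\end{assumption}

\begin{assumption}\label{a2}
There is $\beta_0\in\mathcal{KL}$ such that the solutions of the nominal system $\dot X=f(X,\kappa(t,X))$ satisfy $|X(t)|\le\beta_0(|X(t_0)|,t-t_0)$ for all $t\ge t_0$.
\end{assumption}

For a time-invariant $\kappa$, Assumption \ref{a2} is global asymptotic stability. These two assumptions are implied by Assumptions 1 and 2 of \cite{BK}, respectively. We make no assumption on (\ref{partial}).

\subsection{Construction of the Saturation Level}
\label{seclevel}

For a forward complete system, the states reachable in bounded time, from a bounded set and with inputs in a bounded set, form a bounded set \cite[Proposition 5.1]{LSW}. With Assumption \ref{a2}, this gives a nondecreasing function $\mu$, with $\mu(s)\ge s$, such that
\begin{equation}
|X(\tau)|\le s\quad\Longrightarrow\quad|X(t)|\le\mu(s)\ \text{ for all }t\in[\tau,\tau+3h].\label{mu}
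\end{equation}
Here $X$ is either a nominal solution or a solution of $\dot X=f(X,\omega)$ with $|\omega_i|\le s$ for all $i$.

Choose any $L_1\ge8$. For $k\ge1$, define
\begin{align}
R_k&=\mu\left(\mu(L_k)+1\right),\qquad L_{k+1}=\max\{2L_k,\bar\kappa(R_k)\},\label{levels}\\
F_k&=\max\left\{|f(X,\omega)|:|X|\le R_k,\ |\omega_i|\le L_{k+1}\text{ for all }i\right\},
\end{align}
and choose $\delta_k\in(0,\frac14]$ with $2h\delta_kF_k\le1$. Let $\ell(0)=\infty$, and let $\ell$ be the continuous function on $(0,\infty)$ given by
\begin{equation}
\ell(r)=\begin{cases}L_1,&r\ge\frac12,\\ L_{k+1},&2^{-k-1}\le r\le2^{-k}e^{-\delta_k},\\ \text{affine in }r,&2^{-k}e^{-\delta_k}\le r\le2^{-k},\end{cases}\qquad k=1,2,\ldots\label{ell}
\end{equation}
Then $\ell$ is nonincreasing and $\ell(2^{-k})=L_k\ge2^{k+2}$. Hence
\begin{equation}
\ell(r)\ge\frac2r,\quad r>0.\label{ellbound}
\end{equation}

\subsection{Main Result and its Proof}

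\begin{theorem}\label{thm1}
Let Assumptions \ref{a1} and \ref{a2} hold, let $h\in(0,D_1]$ and $L_1\ge8$, and let $\ell$ be given by (\ref{ell}). Then the control laws (\ref{p})--(\ref{law}) are defined on all of $\mathcal Z$ and are Lipschitz on its bounded subsets, uniformly in $t$. For every $t_0$ and every initial condition in $\mathcal Z$, the closed-loop system has a unique solution on $[t_0,\infty)$, and the following hold.
\begin{enumerate}
\item[(i)] There is $\beta\in\mathcal{KL}$, independent of $t_0$ and of the initial condition, such that
\begin{equation}
\Xi(t)\le\beta\left(\Xi(t_0),t-t_0\right),\quad t\ge t_0.\label{KL}
\end{equation}
\item[(ii)] The delays are compensated exactly after $D_m+3h$ time units:
\begin{equation}
U_i(t-D_i)=\kappa_i(t,X(t)),\quad t\ge t_0+D_m+3h,\quad i=1,\ldots,m.\label{exact}
\end{equation}
\item[(iii)] If the initial actuator states are continuous and compatible with (\ref{law}), then $X$ is continuously differentiable and each $u_i$ is continuous.
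\item[(iv)] If the solution under the law of \cite{BK} with the same initial condition exists and satisfies $|U_i(t)|\le L_1$ for all $i$ and $t\ge t_0$, then the two solutions coincide. This is the case whenever $\beta(\Xi(t_0),0)<L_1$.
\end{enumerate}
Conversely, if under some control law every initial condition in $\mathcal Z$ gives a solution on $[t_0,\infty)$, then Assumption \ref{a1} holds.
\end{theorem}

\begin{corollary}[Standard delay notation and time-varying delays]\label{cor1}
Let Assumptions \ref{a1} and \ref{a2} hold. Let the delays in (\ref{plant}) be known $C^1$ functions on $\mathbb R$, in any order, with $h\le D_i(t)\le\bar D$ and $\dot D_i(t)<1$. Set $\phi_i(t)=t-D_i(t)$. In (\ref{v}) and (\ref{law}), replace $D_i$ by $H_i(t)=\phi_i^{-1}(t)-t$ and $u_i(x,t)$ by $U_i(\phi_i(t+x))$. Then closed-loop solutions exist globally and are unique, an estimate of the form (\ref{KL}) holds for
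\begin{equation}
\Xi(t)=|X(t)|+\sum_{i=1}^m\esssup_{t-D_i(t)\le\theta\le t}|U_i(\theta)|,
\end{equation}
and $U_i(t-D_i(t))=\kappa_i(t,X(t))$ for all $t\ge t_0+\bar D+3h$.
\end{corollary}

The horizons $H_i$ are those used for a single time-varying delay in \cite{BKtv}. The proofs rest on five lemmas, stated under the hypotheses of Theorem \ref{thm1} and with
\begin{equation}
T=D_m+3h.
\end{equation}
The first three concern the predictor equations at a fixed time $t$, and their bounds do not depend on $t$.

\begin{lemma}\label{l1}
For every state in $\mathcal Z$, equations (\ref{p})--(\ref{r}) have a unique solution on $x\in[0,\infty)$. For every $s>0$ there is $B(s)$ such that $\Xi(t)\le s$ implies $|p(x,t)|\le B(s)$ for all $x\in[0,T]$.
\end{lemma}

\begin{lemma}\label{l2}
There is a nondecreasing function $C$ such that, for any two states of norm at most $s$ and all $x\in[0,T]$, the corresponding solutions satisfy
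\begin{equation}
|p(x,t)-\tilde p(x,t)|+\sum_{i:\,D_i\le x}|v_i(x,t)-\tilde v_i(x,t)|\le C(s)\Big(|X(t)-\tilde X(t)|+\sum_{i=1}^m\|u_i(t)-\tilde u_i(t)\|_1\Big).\label{lip}
\end{equation}
Moreover, there is $\rho\in\mathcal K_\infty$ such that $|p(x,t)|+|w(x,t)|\le\rho(\Xi(t))$ for almost all $x\in[0,T]$.
\end{lemma}

\begin{lemma}\label{l3}
For every state in $\mathcal Z$, we have $w(x,t)=0$ for all $x\ge T$.
\end{lemma}

\begin{lemma}\label{l4}
For every initial condition in $\mathcal Z$, the closed-loop system has a unique solution on $[t_0,\infty)$. For all $t\ge t_0$, it satisfies
\begin{equation}
p(x,t)=X(t+x),\qquad v_i(x,t)=U_i(t+x-D_i),\qquad x\ge0.\label{predict}
\end{equation}
\end{lemma}

The Lyapunov functional is built from a standard converse Lyapunov function for the nominal system (see, e.g., \cite{teel}). By \cite[Proposition 7]{sontag}, there are $\alpha_1,\alpha_2\in\mathcal K_\infty$ such that $\alpha_1(\beta_0(s,\tau))\le\alpha_2(s)e^{-\tau}$ for all $s,\tau\ge0$. Let $\Phi(\cdot,t,X)$ be the nominal solution that equals $X$ at time $t$, and define
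\begin{align}
S(t,X)&=\sup_{\tau\ge0}e^\tau\alpha_1\left(|\Phi(t+\tau,t,X)|\right),\label{S}\\
V(t)&=\sup_{0\le x\le T}e^xS(t+x,p(x,t))+\esssup_{0\le x\le T}e^x|w(x,t)|.\label{V}
\end{align}

\begin{lemma}\label{l5}
There are $\rho_1,\rho_2\in\mathcal K_\infty$ such that $\rho_1(\Xi(t))\le V(t)\le\rho_2(\Xi(t))$. Along every closed-loop solution, $e^tV(t)$ is nonincreasing.
\end{lemma}

\begin{IEEEproof}[Proof of Theorem \ref{thm1}]
The control laws are well defined by Lemma \ref{l1}, and they are Lipschitz on bounded sets by (\ref{lip}) with $x=D_i$. Lemma \ref{l4} gives existence and uniqueness. Lemma \ref{l5} gives (i) with $\beta(s,\tau)=\rho_1^{-1}(\rho_2(s)e^{-\tau})$. Lemma \ref{l3} and (\ref{predict}), both at $t=t_0$, give (ii).

Each $v_i(\cdot,t_0)$ is continuous on $[D_i,\infty)$. For continuous and compatible data it is continuous on $[0,\infty)$, so (iii) follows from (\ref{predict}).

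For (iv), let $\tilde X$ be the solution under the law of \cite{BK}. Its input in channel $i$ is $\kappa_i(t,\tilde X(t))$ for $t\ge t_0+D_i$, and is at most $L_1$ in magnitude there. Regard $r(\cdot,t_0)$ as a given function, so that (\ref{p}), (\ref{v}) form an ordinary differential equation with unique solutions. Since $\ell\ge L_1$, the function $\tilde X(t_0+\cdot)$ solves it, and hence equals $p(\cdot,t_0)$. The inputs then agree as well. If $\beta(\Xi(t_0),0)<L_1$, then (\ref{KL}) shows that the saturation is never active, which proves the last claim of (iv).

For the converse, observe that on $[t_0,t_0+D_1]$ all inputs of the plant are determined by the initial condition, and are arbitrary in $L^\infty$. Thus every solution of $\dot X=f(X,\omega)$ exists on a closed interval of length $D_1$. Concatenating such intervals gives Assumption \ref{a1}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary \ref{cor1}]
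Each $\phi_i$ is an increasing $C^1$ diffeomorphism of $\mathbb R$, and $H_i(t)=D_i(\phi_i^{-1}(t))\in[h,\bar D]$. The proofs of Lemmas \ref{l1}--\ref{l3} use only that all delays lie in $[h,D_m]$, so they apply with $\bar D$ in place of $D_m$.

In the proof of Lemma \ref{l4}, define the inputs by $U_i(\phi_i(t))=v_i(t-t_0,t_0)$. The shift argument applies because $x\ge H_i(t)$ implies both $x\ge h$ and $x+t-t_0\ge H_i(t_0)$. In the uniqueness argument, the $i$th integrand acquires the locally bounded factor $(\phi_i^{-1})'$. The proof of Lemma \ref{l5} is unchanged, and the conclusions follow as above.
\end{IEEEproof}

\section{A Limitation on the Compensation Time}
\label{sec4}

No law can enforce the equality in (\ref{exact}) before $t_0+D_m$, because until then the last input is determined by the initial condition. Theorem \ref{thm1} comes arbitrarily close to this time. We now show that a positive margin is needed in general.

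Let $m=2$ and $D_1<D_2$. Consider a feedback law on $\mathcal Z$, possibly time-varying or discontinuous, for which closed-loop solutions exist globally and are unique. We call it a \emph{cascade law} if, for every $t_0$ and $d\in[D_1,D_2]$, changing $u_2(x,t_0)$ for $x>d$ affects neither $X(t)$ nor $U_1(t-D_1)$ on $[t_0,t_0+d)$. In other words, the fast input does not depend on values of the slow input that reach the plant after it does. The law of \cite{BK}, when it applies, and the law (\ref{law}) have this property, because their predictors are integrated forward in $x$.

Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $X\in\mathbb R^2$, define
\begin{gather}
f(X,\omega)=-X+\chi(\omega_2)|X|^2AX+(1-\chi(\omega_2))\,\omega_1JX,\quad A=\begin{bmatrix}0&-\frac12\\2&0\end{bmatrix},\quad J=\begin{bmatrix}0&-1\\1&0\end{bmatrix},\label{exf}\\
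\kappa_1(X)=|X|^2,\qquad\kappa_2(X)=-|X|^2\max\{0,X_1X_2\}^2.\label{exk}
\end{gather}
The example adapts the familiar instability caused by switching between two stable spirals \cite{liberzon}.

\begin{theorem}\label{thm2}
System (\ref{exf}) is forward complete, and $\dot X=f(X,\kappa(X)+w)$ is ISS with respect to $w$. For any $0<D_1<D_2$, there is no cascade law under which all solutions satisfy both an estimate of the form (\ref{KL}) and
\begin{equation}
U_i(t-D_i)=\kappa_i(X(t)),\quad t\ge t_0+D_2,\quad i=1,2.\label{exact0}
\end{equation}
\end{theorem}

\begin{IEEEproof}
\emph{Step 1: Forward completeness and ISS.} The function $W=4X_1^2+X_2^2$ satisfies
\begin{equation}
\dot W=-2W-6(1-\chi(\omega_2))\,\omega_1X_1X_2\le\tfrac32|\omega_1|W,\label{W}
\end{equation}
so (\ref{exf}) is forward complete. For $\omega=\kappa(X)+w$ we have
\[
\frac d{dt}|X|^2=-|X|^2\left(2-3\chi(\omega_2)X_1X_2\right).
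\]
Suppose $|X|^2\ge9|w|$. Then either $X_1X_2\le\frac13$, or $\omega_2\le0$ and $\chi(\omega_2)=0$. In both cases $\frac d{dt}|X|^2\le-|X|^2$. Thus $|X|^2$ is an ISS Lyapunov function, which implies ISS \cite{SW}.

\emph{Step 2: An unbounded trajectory.} Since $\kappa_2\le0$, the nominal system is
\begin{equation}
\dot X=-X+|X|^2JX.\label{mode0}
\end{equation}
When $\omega_2=1$, the first input has no effect and
\begin{equation}
\dot X=-X+|X|^2AX.\label{mode1}
\end{equation}
Start on the $X_2$-axis with $|X|^2=q\ge4\pi$. Under (\ref{mode0}), the angular speed after time $\tau$ is $qe^{-2\tau}$. The solution therefore reaches the $X_1$-axis after time $\frac12\ln\frac q{q-\pi}$, with $|X|^2=q-\pi$. During this quarter turn $X_1X_2\le0$, so $\kappa_2(X)=0$.

From that point, the solution of (\ref{mode1}) is $\pm\sqrt{q-\pi}\,e^{-\tau}(\cos\vartheta,2\sin\vartheta)$, where $\vartheta(0)=0$ and $\dot\vartheta=|X|^2\ge(q-\pi)e^{-2\tau}$. It reaches the $X_2$-axis within time $\frac12\ln\frac{q-\pi}{q-2\pi}$, with $|X|^2\ge4(q-2\pi)\ge2q$. The two quarter turns together take time at most $\frac12\ln\frac q{q-2\pi}\le2\pi/q$.

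Let $q_0=4\pi\max\{1,1/(D_2-D_1)\}$ and $Y(D_2)=(0,\sqrt{q_0})$. Repeating these two moves produces a trajectory $Y$ and times $D_2=s_0<s_0'<s_1<s_1'<\cdots$. The trajectory follows (\ref{mode0}) on $[s_k,s_k']$ and (\ref{mode1}) on $[s_k',s_{k+1}]$, and
\begin{equation}
|Y(s_k)|^2\ge2^kq_0,\qquad t_k:=s_k-D_2<\frac{4\pi}{q_0}\le D_2-D_1.\label{times}
\end{equation}
Extend $Y$ backward to $[0,D_2]$ as a solution of (\ref{mode1}). This is possible because $\dot W=-2W$ along (\ref{mode1}).

\emph{Step 3: Closed-loop solutions that follow $Y$.} Suppose that a cascade law satisfies (\ref{KL}) and (\ref{exact0}). We construct closed-loop solutions $\Sigma_k$, with initial times $t_k$, such that
\begin{enumerate}
\item[(a)] $X(t)=Y(t)$ and $U_2(t-D_2)\in\{0,1\}$ on $[t_k,s_k]$;
\item[(b)] $U_1(t-D_1)$ is the same for $\Sigma_k$ and $\Sigma_0$ on $[t_k,D_2]$.
\end{enumerate}
For $\Sigma_0$, take $X(0)=Y(0)$, $u_1=0$, and $u_2=1$.

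Suppose that $\Sigma_k$ has been constructed. By (\ref{exact0}) it is nominal from time $s_k$ on. Hence, on $[s_k,s_k']$, it satisfies $X=Y$ and $U_2(t-D_2)=\kappa_2(Y(t))=0$. Let $d=s_k'-t_{k+1}$, which lies in $[D_1,D_2]$ by (\ref{times}). Take the state of $\Sigma_k$ at time $t_{k+1}$, replace $u_2(x,t_{k+1})$ by $1$ for $x>d$, and let $\Sigma_{k+1}$ start from the modified state.

By the cascade property, $X(t)$ and $U_1(t-D_1)$ are unchanged up to time $s_k'>D_2$. On $[s_k',s_{k+1}]$ the second input equals $1$, so $X$ follows (\ref{mode1}) and equals $Y$. This proves (a) and (b) for $k+1$.

Since $[t_k,t_k+D_1]\subset[0,D_2]$, properties (a) and (b) bound the norms of the initial states of all $\Sigma_k$ by one constant. On the other hand, $|X(s_k)|^2\ge2^kq_0$ along $\Sigma_k$. This contradicts (\ref{KL}).
\end{IEEEproof}

\section{Stabilization of the Nonholonomic Unicycle\\ When the Speed Has the Shorter Delay}
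\label{sec5}

Consider
\begin{equation}
\dot X_1=U_1(t-D_1)\cos X_3,\qquad\dot X_2=U_1(t-D_1)\sin X_3,\qquad\dot X_3=U_2(t-D_2),
\end{equation}
with $0<D_1<D_2$. Here $U_1$ is the speed and $U_2$ the turning rate, which reverses the ordering treated in \cite{BK}. We use the same nominal law, due to Pomet \cite{pomet}:
\begin{align}
\kappa_2(t,X)&=-M^2\cos t-MQ(1+\cos^2t)-X_3,\\
\kappa_1(t,X)&=-M+Q(\sin t-\cos t)+Q\kappa_2(t,X),
\end{align}
where $M=X_1\cos X_3+X_2\sin X_3$ and $Q=X_1\sin X_3-X_2\cos X_3$. In these coordinates, $\dot M=\omega_1-Q\omega_2$ and $\dot Q=M\omega_2$. Assumption \ref{a1} holds because $|f(X,\omega)|=|\omega|$, and Assumption \ref{a2} holds by \cite{pomet}.

The computation in the footnote of \cite{BK} shows that the unsaturated design fails. Take $t_0=-D_1$, zero actuator states, and $X(t_0)=(-c,-1,0)$ with $c>\max\{12,4/(D_2-D_1)\}$. For $0\le t\le4/c$, as long as the solution exists, we have $Q=1$, $X_3=0$, $M\le-12$, and
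\[
\dot M=-M^2\cos t-M(2+\cos^2t)+\sin t-\cos t\le-\tfrac14M^2.
\]
The state thus escapes by time $4/c$, before the second control arrives.

For the saturated design, all parameters can be given explicitly. Along nominal solutions, the function $E=(M+Q\cos t)^2+Q^2+X_3^2$ satisfies
\begin{equation}
\tfrac13|X|^2\le E\le3|X|^2,\qquad\dot E=-2(M+Q\cos t)^2-2\kappa_2^2\le0.
\end{equation}
Together with $|f(X,\omega)|=|\omega|$, this shows that (\ref{mu}) holds with $\mu(s)=3s$ for any $h\le\min\{D_1,\frac13\}$. For $|X|\le s$ we have $|\kappa_2|\le3\max\{s,s^2\}$ and $|\kappa_1|\le6\max\{s,s^3\}$, so we may take $\bar\kappa(s)=7\max\{s,s^3\}$. Since $F_k=\sqrt2L_{k+1}$, admissible parameters in (\ref{ell}) are
\begin{equation}
L_1\ge8,\qquad L_{k+1}=7(9L_k+3)^3,\qquad\delta_k=\frac1{L_{k+1}}.
\end{equation}
By Theorem \ref{thm1}, the laws (\ref{law}) make the closed-loop system uniformly globally asymptotically stable, and the unicycle follows the delay-free closed-loop dynamics for all $t\ge t_0+D_2+3h$.

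\section{Conclusions}

Distinct positive input delays can be compensated under the same hypotheses as a single delay: forward completeness of the plant and a stabilizer for the delay-free system. No additional controller state is needed. The smallest possible compensation time $D_m$ can be approached arbitrarily closely, but in general a cascade law cannot attain it.

Two questions are not settled here. We do not know whether a Lipschitz law on $\mathcal Z$ that is not a cascade law can always attain $D_m$. Also, the design uses $D_1>0$, as assumed in \cite{BK}, to recover $r$ from the actuator states. It does not cover an undelayed channel unless a small delay is added to that channel.

\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix A}

In the first three proofs, $t$ is fixed and is omitted from the arguments of $p$, $v$, $w$, $\eta$, and $r$.

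\subsection*{Proof of Lemma \ref{l1}}

\emph{Local existence.} For $|a|\le N$ we have $\sat(a,\ell(r))=\sat(a,\min\{N,\ell(r)\})$. The function $\min\{N,\ell\}$ is continuous and piecewise affine on $[0,\infty)$, with finitely many pieces. Hence the second line of (\ref{v}) is Lipschitz in $(p,r)$ on bounded subsets of $\mathbb R^n\times[0,\frac12]$, uniformly in $t+x$.

Equations (\ref{p}) and (\ref{r}) therefore form a Volterra system for $(p,r)$ with a bounded Lipschitz kernel. Its integrand is measurable in $y$, and is bounded and Lipschitz in $(p,r)$ on bounded sets. The contraction principle gives a unique maximal solution on an interval $[0,x^*)$, and $p$ is unbounded if $x^*<\infty$.

\emph{A bound over half a window.} Let $\Xi(t)\le s\le b$, and suppose that $|p(a)|\le b$ for some $a<x^*$. We show that $|p|\le G(b)$ on $I=[a,a+\frac h2]\cap[0,x^*)$, where $G(b)\ge b$ does not depend on $a$, $t$, or the state.

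Let $R=\mu(b)+1$ and $N=b+\bar\kappa(R)$. Wherever $|p|\le R$, equation (\ref{v}) gives $|v|\le N$ and $|w|\le2N$. Therefore, at such points,
\begin{equation}
|w|\le c\,\eta,\qquad c=(1+2N)(1+R+N).
\end{equation}
Let $\lambda\ge1$ be a Lipschitz constant both for $f$ on $\{|X|\le R,\ |\omega|\le N\}$ and for the nominal vector field on $\{|X|\le R\}$. Let $q(x)=\Phi(t+x,t+a,p(a))$, so that $|q|\le\mu(b)$ on $I$. As long as $|p|\le R$, Gronwall's inequality gives
\begin{equation}
|p(x)-q(x)|\le\lambda c\,e^{\lambda h}\int_a^x\eta(y)\,dy.
\end{equation}
Set $\gamma=(2\lambda c\,e^{\lambda h})^{-1}$. By continuity, $|p(x)|\le\mu(b)+\frac12<R$ for all $x\in I$ with $\int_a^x\eta\,dy\le\gamma$.

If the integral does not reach $\gamma$ on $I$, then $|p|\le R$ on $I$. Otherwise it equals $\gamma$ at some $a'\in I$, and $|p(a')|\le R$. For $x\in I$ with $x\ge a'$, equation (\ref{r}) gives
\begin{equation}
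r(x)\ge\frac1{h^2}\int_a^{a'}(h-x+y)\,\eta(y)\,dy\ge\frac\gamma{2h}.
\end{equation}
At these points $|v_i(x)|\le\max\{b,\ell(\gamma/(2h))\}$ for every $i$. By (\ref{mu}), the claim holds with
\[
G(b)=\mu\left(\max\left\{R,\ell\left(\frac\gamma{2h}\right)\right\}\right).
\]

\emph{Conclusion.} Start from $a=0$ and $b=s$, and apply the claim on consecutive intervals of length $h/2$. This bounds $p$ on every bounded subinterval of $[0,x^*)$, so $x^*=\infty$. After $\lceil2T/h\rceil$ steps we obtain $B(s)$.

\subsection*{Proof of Lemma \ref{l2}}

By Lemma \ref{l1}, on $[0,T]$ both solutions satisfy $|p|\le B(s)$ and $|v|\le s+\bar\kappa(B(s))$. On this set, $f$ and the right-hand side of (\ref{eta}) are Lipschitz in $(p,v)$. Let $\Delta=|p-\tilde p|+|r-\tilde r|$. For $x<D_i$ we have $v_i-\tilde v_i=u_i-\tilde u_i$. For $x\ge D_i$, the Lipschitz property established in the previous proof gives $|v_i-\tilde v_i|\le c_1(s)\Delta$. Since the kernel in (\ref{r}) is bounded,
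\begin{equation}
\Delta(x)\le c_2(s)\Big(|X-\tilde X|+\sum_{i=1}^m\|u_i-\tilde u_i\|_1+\int_0^x\Delta(y)\,dy\Big),\quad x\in[0,T].
\end{equation}
Gronwall's inequality gives (\ref{lip}). A constant that works for $s$ also works for all smaller radii, so $C$ can be taken nondecreasing.

The zero state gives $\tilde p=0$ and $\tilde v=0$. Comparing with it, and using (\ref{w}) and $\|u_i\|_1\le D_m\|u_i\|_\infty$, we bound $|p|+|w|$ by $\Xi(t)$ times a nondecreasing function of $\Xi(t)$. Any such product is majorized by a class $\mathcal K_\infty$ function.

\subsection*{Proof of Lemma \ref{l3}}

\emph{Step 1: Decay of $r$.} For almost all $x\ge D_m$, equation (\ref{r}) gives
\begin{equation}
r'(x)=\frac{\eta(x)}h-\frac1{h^2}\int_{x-h}^x\eta(y)\,dy\le\frac{\eta(x)-r(x)}h.
\end{equation}
If $x\ge D_m$ and $\eta(x)>0$, then some channel is saturated. In that case $r(x)>0$ and, by (\ref{ellbound}), $|v(x)|\ge\ell(r(x))\ge2/r(x)$. It follows from (\ref{eta}) that $\eta(x)\le r(x)/2$ for all $x\ge D_m$. Hence
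\begin{equation}
r'(x)\le-\frac{r(x)}{2h},\quad x\ge D_m.\label{decay}
\end{equation}
In particular, $r$ is nonincreasing on $[D_m,\infty)$. If it vanishes at a point of this interval, then $r=0$ and $w=0$ from that point on. We may therefore assume that
\[
2^{-k}\le r(D_m+h)<2^{-k+1}\quad\text{for some }k\ge1.
\]

\emph{Step 2: The state before the next step of $\ell$.} Let $x_0$ minimize $|p|$ on $[D_m,D_m+h]$. By (\ref{eta}) and (\ref{r}),
\begin{equation}
2^{-k}\le r(D_m+h)\le\frac1{2\left(1+|p(x_0)|\right)},
\end{equation}
so $|p(x_0)|\le L_k$. Let $x_1$ be the first point of $[D_m+h,\infty)$ at which $r=2^{-k}$. By (\ref{decay}), $x_1\le D_m+(1+2\ln2)h$, and thus $x_1-x_0<3h$. On $[x_0,x_1]$ we have $r\ge2^{-k}$, so $|v_i|\le L_k$ for all $i$. By (\ref{mu}), $|p(x_1)|\le\mu(L_k)$.

\emph{Step 3: The state after the step.} Let $x_2>x_1$ be the first point at which $r=2^{-k}e^{-\delta_k}$. By (\ref{decay}), $x_2-x_1\le2h\delta_k$. On $[x_1,x_2]$ we have $|v_i|\le L_{k+1}$, so $|p'|\le F_k$ as long as $|p|\le R_k$. Since $2h\delta_kF_k\le1$ and $\mu(L_k)+1\le R_k$, we obtain
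\begin{equation}
|p(x_2)|\le\mu(L_k)+1.
\end{equation}

\emph{Step 4: End of saturation.} Let $q(x)=\Phi(t+x,t+x_2,p(x_2))$. By (\ref{mu}) and (\ref{levels}), on $[x_2,x_2+h]$ we have $|q|\le R_k$, and therefore
\[
|\kappa_i(t+x,q(x))|\le L_{k+1}\le\ell(r(x)),\quad i=1,\ldots,m.
\]
With $r$ regarded as a given function, $q$ thus solves the same ordinary differential equation as $p$ on this interval. By uniqueness, $p=q$ there. Hence $w=0$ on $[x_2,x_2+h]$, and $r(x_2+h)=0$. Step 1 now gives $w(x)=0$ for all $x\ge x_2$. Finally,
\[
x_2\le D_m+\left(1+2\ln2+\tfrac12\right)h<T.
\]

\subsection*{Proof of Lemma \ref{l4}}

For $t\ge t_0$, define $X(t)=p(t-t_0,t_0)$ and $U_i(t-D_i)=v_i(t-t_0,t_0)$. These functions satisfy (\ref{plant}) and the initial condition.

Fix $t\ge t_0$ and let $\tau=t-t_0$. Set $\hat p(x)=p(x+\tau,t_0)$ and $\hat v(x)=v(x+\tau,t_0)$, and define $\hat\eta$ and $\hat r$ from them by (\ref{w})--(\ref{r}) at time $t$. Then $\hat\eta(x)=\eta(x+\tau,t_0)$. Since the kernel in (\ref{r}) vanishes for $y\le x-h$,
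\begin{equation}
\hat r(x)=r(x+\tau,t_0),\quad x\ge h.
\end{equation}
Equation (\ref{v}) uses $r(x,t)$ only for $x\ge D_i\ge h$. For $x<D_i$, we have $\hat v_i(x)=u_i(x,t)$ by the definition of $U_i$. The shifted functions therefore solve (\ref{p})--(\ref{r}) for the state at time $t$. Uniqueness in Lemma \ref{l1} gives (\ref{predict}), and setting $x=D_i$ gives (\ref{law}). This proves existence.

Now take two solutions with the same initial condition, on a common compact time interval. Both are bounded there. Let $\psi(t)=\sum_i\int_{t_0}^t|U_i(\theta)-\tilde U_i(\theta)|\,d\theta$. Then $\sum_i\|u_i(t)-\tilde u_i(t)\|_1\le\psi(t)$, and Gronwall's inequality applied to (\ref{plant}) gives $|X(t)-\tilde X(t)|\le c\,\psi(t)$ for a constant $c$. By (\ref{lip}), $\dot\psi\le c'\psi$ almost everywhere, for another constant $c'$. Since $\psi(t_0)=0$, we get $\psi\equiv0$, and the solutions coincide.

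\subsection*{Proof of Lemma \ref{l5}}

Definition (\ref{S}) gives, for $\tau\ge0$,
\begin{equation}
\alpha_1(|X|)\le S(t,X)\le\alpha_2(|X|),\qquad S\left(t+\tau,\Phi(t+\tau,t,X)\right)\le e^{-\tau}S(t,X).\label{Sprop}
\end{equation}
By Lemma \ref{l2}, $V\le e^T\left(\alpha_2(\rho(\Xi))+\rho(\Xi)\right)$, which defines $\rho_2$. In the other direction, on $[0,T]$ we have $|p|\le\alpha_1^{-1}(V)$ and, almost everywhere, $|w|\le V$. Since $u_i=w_i+\kappa_i(t+x,p)$ on $[0,D_i)$,
\begin{equation}
\Xi\le\alpha_1^{-1}(V)+m\left(V+\bar\kappa\left(\alpha_1^{-1}(V)\right)\right),
\end{equation}
which defines $\rho_1^{-1}$.

By Lemma \ref{l3}, for $x\ge T$ we have $w(x,t)=0$, so $p(\cdot,t)$ is a nominal solution there. By (\ref{Sprop}), both suprema in (\ref{V}) are unchanged when taken over all $x\ge0$. Using (\ref{predict}), we obtain
\begin{equation}
e^tV(t)=\sup_{\theta\ge t}e^\theta S(\theta,X(\theta))+\esssup_{\theta\ge t}e^\theta|w(\theta-t_0,t_0)|.
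\end{equation}
Both terms are nonincreasing in $t$.

\end{document}
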